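\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[textwidth=16.6cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}

\begin{document}

\title{A simpler proof of the Gao--Kuang--Pikhurko--Wang\\ bound on Tur\'an $(r+1,r)$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n,r+1,r)$ be the least size of a family of $r$-subsets of an $n$-set that has a member inside each $(r+1)$-subset. Gao, Kuang, Pikhurko and Wang recently proved that $T(n,r+1,r)/\binom nr\le 2/(1+\lfloor (r+1)/2\rfloor)\le 4/(r+2)$.

We reduce their argument to one deletion rule and one probability estimate. The resulting proof treats all $r\ge1$ at once and gives a slightly better bound for even $r$. As a separate result, we show that another deletion rule lowers the constant $4$ to $2.23$ for large~$r$.
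\end{abstract}

\section{Introduction}

Let $n\ge s>r\ge1$ be integers. A family $G\subseteq\binom{[n]}r$ is called a \emph{Tur\'an $(n,s,r)$-system} if each $s$-subset of $[n]$ can be turned into a member of $G$ by deleting $s-r$ vertices. We write $T(n,s,r)$ for the least size of such a family. It is well known that $T(n,s,r)/\binom nr$ does not decrease with $n$, so it converges from below to a limit $t(s,r)$.

Mantel's theorem gives $t(3,2)=1/2$. Constructions of Tur\'an (see the survey~\cite{Sidorenko1995}) and of Giraud~\cite{Giraud1990} give $t(4,3)\le4/9$ and $t(5,4)\le5/16$ respectively. For general $r$, de Caen~\cite{deCaen1983}, Sidorenko~\cite{Sidorenko1982}, and Tazawa and Shirakura~\cite{TS1983} proved that $t(r+1,r)\ge1/r$. Upper bounds of order $(\ln r)/r$ were found by Kim and Roush~\cite{KR1983}, Frankl and R\"odl~\cite{FR1985}, and Sidorenko~\cite{Sidorenko1997}. Pikhurko~\cite{Pikhurko2025} removed the logarithm by a recursive construction, refuting a conjecture of de Caen~\cite{deCaen1994}. Gao, Kuang, Pikhurko and Wang~\cite[Theorem~1.1]{GKPW} then showed, without recursion, that
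\begin{equation}\label{eq:GKPW}
 T(n,r+1,r)\le\frac{2}{1+\lfloor(r+1)/2\rfloor}\binom nr\le\frac4{r+2}\binom nr,
 \quad\text{for all $n>r\ge1$.}
\end{equation}

Our main purpose is to simplify the proof of~\eqref{eq:GKPW}. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $n>r\ge1$, and let $a,b$ be positive integers with $a+b=r+1$. Then
\[
 T(n,r+1,r)\le\left(\frac1{a+1}+\frac1{b+1}\right)\binom nr.
\]
\end{theorem}

Taking $a=\lfloor(r+1)/2\rfloor$, so that $b\ge a\ge r/2$, we get~\eqref{eq:GKPW}. For even $r$ we have $b=a+1$, and the new bound is strictly smaller.

The key idea, to compare random ranks of the subsets obtained by removing one vertex from an initial or a final segment, is due to Gao, Kuang, Pikhurko and Wang. Their proof is already short, and ours is a simplification of it rather than a new method. We make two changes.

First, in~\cite{GKPW} the family is defined by two membership conditions, after which one lemma verifies the Tur\'an property and another estimates the size. We delete a vertex from every $(r+1)$-set and collect the results, so the Tur\'an property holds by definition and only the estimate remains. (Poliakova~\cite{Poliakova} has a related reading of the construction, as a selection of facets coloured left or right.)

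Second, we label the two sides independently, whereas~\cite{GKPW} uses one order for both. The two segments then need not have the same size. This removes the unused middle vertex and the parity distinction that comes with it, the check that the sets compared across the two sides are distinct, and the separate treatment of $r\le2$.

One can also cut into very unequal segments and use another deletion rule. With more work, this improves the constant $4$, which to our knowledge was the best available (see~\cite[Section~1]{PYZ}).

\begin{theorem}\label{thm:limit}
The limit $\lim_{r\to\infty}r\cdot t(r+1,r)$ exists and is less than $2.23$.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, and hence of~\eqref{eq:GKPW}; it uses no other result. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}. Throughout, $S-x$ stands for $S\setminus\{x\}$.

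\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assign a label $u(S)$ to each $(a-1)$-subset $S$ of $[n]$ and a label $v(S)$ to each $(b-1)$-subset, all labels being independent and uniform in $[0,1]$. Cut every $(r+1)$-subset of $[n]$ into the set $A$ of its first $a$ vertices and the set $B$ of its last $b$ vertices. Give each $x\in A$ the score $u(A-x)$ and each $y\in B$ the score $v(B-y)$, and \emph{delete a vertex of least score}. The resulting $r$-sets form a Tur\'an $(n,r+1,r)$-system $G$.

Fix an $r$-set $e$. If $e$ arises by deleting some $x\in A$ then, whatever $x$ is, $B$ consists of the last $b$ vertices of $e$, and
\[
 u(e\setminus B)\le v(B-y)\quad\text{for all $y\in B$.}
\]
This says that a specified one of $b+1$ independent labels is the least, which has probability $1/(b+1)$. Symmetrically, $e$ arises by a deletion from $B$ with probability at most $1/(a+1)$. Hence $\bbE\,|G|\le\bigl(\frac1{a+1}+\frac1{b+1}\bigr)\binom nr$, and some choice of labels gives a system of at most this size.\qed

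\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Write $t_j:=t(j+1,j)$ for $j\ge1$, and $t_0:=1$. Given $n$, take a smallest Tur\'an $(n,j+1,j)$-system for each $1\le j<n$. Let $H$ be the image of the union of these systems and $\{\emptyset\}$ under a uniformly random permutation of $[n]$. Then
\begin{itemize}
\item every non-empty $Z\subseteq[n]$ has a vertex $x$ with $Z-x\in H$, and
\item every $j$-set belongs to $H$ with probability at most $t_j$.
\end{itemize}
The $(j+1)$-sets whose first $j$ vertices form a member of $H$ make up a Tur\'an $(n,j+2,j+1)$-system. It follows that $t_{j+1}\le t_j$.

The next lemma borrows two ideas. Random vectors over a field of size $\Theta(r)$, and the zero coefficients of their linear dependencies, were used by Pikhurko, Yang and Zhu~\cite{PYZ} to construct hypergraphs with few edges in every $(r+1)$-set. Falling back on a Tur\'an system in the final segment when the initial segment fails is the recursive step of~\cite{Pikhurko2025}.

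\begin{lemma}\label{lem:recursion}
Let $a,b\ge2$ and $r=a+b-1$. Let $q$ be a prime and let $J\sim\operatorname{Bin}(a-1,1/q)$. Then
\[
 t_r\le\frac{\bbE\,t_J}{q-1}+\left(1-\frac1q\right)^{a-1}t_{b-1}.
\]
\end{lemma}

\begin{proof}
Let $n>r$. Give each $x\in[n]$ a uniformly random vector $w_x\in\mathbb F_q^{a-1}$, independently of the other vectors and of $H$. Call a non-empty set $S\subseteq[n]$ \emph{null} if $\sum_{x\in S}c_xw_x=0$ for some coefficients $c_x\in\mathbb F_q\setminus\{0\}$. Up to scaling there are $(q-1)^{|S|-1}$ choices of coefficients, and for each of them the sum is uniform in $\mathbb F_q^{a-1}$. Thus
\begin{equation}\label{eq:null}
 \bbP(S\text{ is null})\le(q-1)^{|S|-1}q^{-(a-1)}.
\end{equation}

Cut every $(r+1)$-set into $A$ and $B$ as in Section~\ref{sec:proof}. The $a$ vectors indexed by $A$ are linearly dependent, so we can choose a null set $S\subseteq A$. If $S\ne A$, delete a vertex $x\in A\setminus S$ with $(A\setminus S)-x\in H$. If $S=A$, delete a vertex $x\in B$ with $B-x\in H$. The resulting $r$-sets form a Tur\'an $(n,r+1,r)$-system.

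Fix an $r$-set $e$. If it arises by a deletion from $A$, then its first $a-1$ vertices can be partitioned into a member of $H$ and a null set. By~\eqref{eq:null} and the union bound, this has probability at most
\[
 \sum_{j=0}^{a-2}\binom{a-1}{j}\,t_j\,(q-1)^{a-2-j}q^{-(a-1)}\le\frac{\bbE\,t_J}{q-1}.
\]
If $e$ arises by a deletion from $B$, then its first $a$ vertices form a null set and the other $b-1$ form a member of $H$. This has probability at most $(1-1/q)^{a-1}t_{b-1}$. Summing over $e$, dividing by $\binom nr$ and letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $C:=\limsup_{r\to\infty}rt_r$, which is finite by Theorem~\ref{thm:main}. Fix $\lambda>0$, put $\beta:=\me^{-\lambda/2}$, and let $Y$ be a Poisson random variable with mean $\lambda$.

For large $r$, apply Lemma~\ref{lem:recursion} with $b:=\lceil\beta r\rceil$, $a:=r+1-b$, and $q$ the least prime exceeding $a/\lambda$. The Prime Number Theorem gives $a/q\to\lambda$ as $r\to\infty$. Hence $(1-1/q)^{a-1}\to\beta^2$ and $J$ tends to $Y$ in distribution. As $0\le t_j\le1$, we also have $\bbE\,t_J\to\bbE\,t_Y$. Multiplying the inequality of the lemma by $r$ and taking the upper limit, we get $C\le\lambda\,\bbE\,t_Y/(1-\beta)+\beta C$. Therefore
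\begin{equation}\label{eq:C}
 C\le\frac{\lambda\,\bbE\,t_Y}{(1-\me^{-\lambda/2})^2},\quad\text{for every $\lambda>0$.}
\end{equation}

First take $\lambda=j+j^{2/3}$ with $j\to\infty$. By Chernoff's bound, $\bbP(Y<j)\le\me^{-(\lambda-j)^2/(2\lambda)}=o(1/j)$. Since the sequence $(t_i)$ is non-increasing, $\bbE\,t_Y\le t_j+o(1/j)$. So~\eqref{eq:C} yields $C\le\liminf_{j\to\infty}jt_j$, that is, the limit exists.

Next take $\lambda=5$. We have $t_0=t_1=1$. By the results quoted in the Introduction and monotonicity, $t_2=1/2$, $t_3\le4/9$, and $t_j\le5/16$ for all $j\ge4$. Hence
\[
 \bbE\,t_Y\le\frac5{16}+\me^{-5}\left(\frac{11}{16}\,(1+5)+\frac3{16}\cdot\frac{5^2}2+\frac{19}{144}\cdot\frac{5^3}6\right)=0.3746...<\frac38.
\]
Since $(1-\me^{-5/2})^2>0.842$, inequality~\eqref{eq:C} gives $C<1.875/0.842<2.23$.
\end{proof}

\end{document}
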